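\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[The $q$-difference equation for $q$-classical ensembles]
{A short proof of the fourth order $q$-difference equation for $q$-classical ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester, Li, Shen and Yu proved that the $q$-Laplace transform of the measure $P_N^2\,d_q\mu$, with $P_N$ a classical $q$-orthogonal polynomial, satisfies a fourth order $q$-difference equation. Their proof eliminates four auxiliary transforms from five coupled relations. We obtain the same equation from one elementary identity for a product of two first order operators, used once for each order of the factors. We also give a short proof of their ${}_3\phi_2$ formula for the moments of the little $q$-Laguerre ensemble, in which Lagrange interpolation replaces Schur polynomials and determinants.
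\end{abstract}

\maketitle

\section{Introduction}

\subsection{$q$-classical weights and their moments}
Fix $0<q<1$ and write $[n]=(1-q^n)/(1-q)$ and $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$. The $q$-derivative and the Jackson integral are
\[
D_qf(x)=\frac{f(x)-f(qx)}{(1-q)x},\qquad
\int_0^c f(x)\,d_qx=(1-q)\sum_{n\ge0}cq^nf(cq^n),\qquad
\int_a^b=\int_0^b-\int_0^a,
\]
an infinite terminal corresponding to a sum over all $n\in\mathbb Z$. A weight $w$ with absolutely convergent moments is called $q$-classical if it obeys the $q$-Pearson equation
\begin{equation}\label{pearson}
D_q(\sigma w)=\tau w,\qquad \deg\sigma\le2,\quad\deg\tau\le1,
\end{equation}
for polynomials $\sigma,\tau$, with the usual boundary conditions: $\sigma w$ vanishes at the terminals $a,b$, and is continuous at the origin if the lattice accumulates there. Put $d_q\mu=w(x)\,d_qx$, and let $\{P_j\}$ be the orthogonal polynomials of this measure, with squared norms $h_j>0$.

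The ensemble of $N$ lattice points with probability density proportional to $\prod_l w(x_l)\prod_{j<k}(x_k-x_j)^2$ is a $q$-analogue of a unitary invariant random matrix ensemble. The moments of its one-point density are
\begin{equation}\label{mom}
m_{k,N}=\sum_{j=0}^{N-1}\frac1{h_j}\int_a^b x^kP_j^2(x)\,d_q\mu .
\end{equation}
The integrals in this sum are generated by the $q$-Laplace transforms
\begin{equation}\label{phi}
\phi(\lambda)=\int_a^b e_q(\lambda x)P_N^2(x)\,d_q\mu,\qquad
e_q(z)=\sum_{n\ge0}\frac{z^n}{[1][2]\cdots[n]}.
\end{equation}

\subsection{Earlier derivations}
For the classical weights on the line and on the integers, Ledoux \cite{Le04,Le05} found linear equations for the analogue of \eqref{phi} by repeated integration by parts. Forrester, Li, Shen and Yu carried this method over to the $q$-lattice, and obtained a fourth order $q$-difference equation for $\phi$ \cite[Th.~4.4]{FLSY}. On the lattice the forward and backward derivatives of $P_N$ are different, so their working involves the transforms of
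\[
P_ND_{q^{-1}}P_N,\qquad P_ND_qP_N,\qquad (D_{q^{-1}}P_N)^2,\qquad D_{q^{-1}}P_N\,D_qP_N .
\]
Three forms of integration by parts supply four relations, a fifth is needed to close the system, and the four auxiliary transforms are then eliminated.

The same paper evaluates \eqref{mom} for the little $q$-Laguerre weight \cite[Prop.~2.12]{FLSY}. For this the average of a general Schur polynomial is computed from Andr\'eief's identity and a determinant evaluation, and the power sum is expanded in hook Schur polynomials. Schur averages were used similarly for the Laguerre ensemble in \cite{HSS92}, and for other $q$-weights in \cite{Co21}. Later work has produced different moment formulas, from the combinatorics of orthogonal polynomials \cite{BFO24,BJM26} and from connection coefficients \cite{BJS26}. We know of no other derivation of the $q$-difference equation.

\subsection{Factorisation and interpolation}
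The second order operator of which $P_N$ is an eigenfunction has the form $D^*D$, where $D=D_q$. Hence $DP_N$ satisfies the eigenvalue equation of $DD^*$. In Section \ref{S2} we apply one operator identity to each of these two products. This gives two relations, containing a single auxiliary quantity. In Section \ref{S3} one relation is substituted in the other, and the result is \cite[Th.~4.4]{FLSY} with all its coefficients; see Theorem \ref{main}. Equivalent relations are reached in \cite{FLSY} at the end of the elimination. The simplification is that they can be written down directly, with no mixed products ever appearing.

The ingredients have a long history. Exchanging the factors of $D^*D$ is the factorisation method \cite{IH51}. Averaging an operator identity in an eigenstate is the hypervirial method \cite{Hi60}; the two are used together for moments of the hydrogen atom in \cite{SF20}. For $D^*D$ our identity is a form of the carr\'e du champ formula for a reversible Markov generator \cite{BGL14}, and Markov generators are also the setting of \cite{Le04,Le05}.

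Section \ref{S4}, which is independent of Sections \ref{S2} and \ref{S3}, obtains the little $q$-Laguerre moments by computing a trace in the monomial basis. Section \ref{S5} illustrates the two relations for the discrete $q$-Hermite weight. No result of \cite{FLSY} is assumed, and its numbering is that of the arXiv version.

\section{The $q$-Pearson pair and a factorised operator}\label{S2}

Write $f^\pm(x)=f(q^{\pm1}x)$, let $S$ be the shift $Sf=f^+$, and set
\[
\eps=(1-q)x,\qquad T=\sigma-\eps\tau .
\]
Then \eqref{pearson} says that $(\sigma w)^+=Tw$. Introduce the operators
\begin{equation}\label{DD}
D=D_q=\frac1\eps(1-S),\qquad
D^*=\frac1\eps(T-\sigma S^{-1})=-\sigma DS^{-1}-\tau,
\end{equation}
both of which map polynomials to polynomials, and the symmetric bilinear forms
\[
\langle u,v\rangle=\int_a^b uv\,d_q\mu,\qquad
\langle u,v\rangle_T=\int_a^b uv\,T\,d_q\mu .
\]
The Pearson equation enters only through the following summation by parts.

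\begin{proposition}\label{Padj}
For polynomials $u,v$ we have $\langle Du,v\rangle_T=\langle u,D^*v\rangle$.
\end{proposition}

\begin{proof}
Let $G=\sigma w\,u\,v^-$. Then $G^+=Tw\,u^+v$, and so $DG=w\,(Tv\,Du-u\,D^*v)$. The Jackson integral of $DG$ telescopes to $G(b)-G(a)=0$.
\end{proof}

Thus $D^*D=-(\sigma D_qD_{q^{-1}}+\tau D_q)$ is symmetric for $\langle\cdot,\cdot\rangle$. As it does not raise degrees, $P_N$ is an eigenfunction. This is the familiar equation
\begin{equation}\label{SL}
\sigma D_qD_{q^{-1}}P_N+\tau D_qP_N+C_NP_N=0,
\end{equation}
which defines the constant $C_N$. With $P=P_N$ we use it as the first order system
\begin{equation}\label{PQ}
DP=Q,\qquad D^*Q=C_NP .
\end{equation}

We come to the operator identity. In it a function stands for the operator of multiplication by that function, and $\{X,Y\}=XY+YX$.

\begin{proposition}\label{Pid}
Let $U=u_0-u_1S$ and $V=v_0-v_1S^{-1}$, where $u_0,u_1,v_0,v_1$ are arbitrary functions of $x\ne0$. For every function $f$,
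\begin{align}
\{VU,f\}-V(f+f^+)U&=u_0v_0\,(f-f^+)+u_1^-v_1\,(f-f^-),\label{id1}\\
\{UV,f\}-U(f+f^-)V&=u_0v_0\,(f-f^-)+u_1v_1^+\,(f-f^+).\label{id2}
\end{align}
\end{proposition}

\begin{proof}
For any function $g$,
\[
VgU=u_0v_0\,g+u_1^-v_1\,g^--u_1v_0\,g\,S-u_0^-v_1\,g^-S^{-1}.
\]
Use this with $g=1$ and with $g=f+f^+$. Since $\{S^{\pm1},f\}=(f+f^\pm)S^{\pm1}$, the terms in $S$ and $S^{-1}$ cancel on the left of \eqref{id1}, and the remaining terms give the right hand side. Equation \eqref{id2} is \eqref{id1} with $U\leftrightarrow V$ and $q\leftrightarrow q^{-1}$.
\end{proof}

Averaging \eqref{id1} in the state $P$ and \eqref{id2} in the state $Q$ links the two functionals
\[
\Phi[f]=\int_a^b f\,P^2\,d_q\mu,\qquad \Psi[f]=\int_a^b f^+\,Q^2\,T\,d_q\mu .
\]

\begin{proposition}\label{Ppair}
For every polynomial $f$,
\begin{align}
\Phi\big[(q\sigma D^2+q\tau SD+2C_NS)f\big]&=\Psi\big[(1+S)f\big],\label{r1}\\
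\Psi\big[(S^{-1}DTD-q\tau D+2C_N)f\big]&=C_N^2\,\Phi\big[(1+S)f\big].\label{r2}
\end{align}
\end{proposition}

\begin{proof}
Put $g=Df$ and $h=f+f^+$, so that $f-f^+=\eps g$ and $f^+-f^{++}=q\eps g^+$. Apply Proposition \ref{Pid} to the function $f^+$, with $U=D$ and $V=D^*$. Here $u_0=u_1=1/\eps$, $v_0=T/\eps$ and $v_1=\sigma/\eps$, and we get
\begin{alignat*}{2}
\{D^*D,f^+\}-D^*h^+D&=q(Tg^+-\sigma g)/\eps&&=-q\sigma\,(Dg)-q\tau g^+,\\
\{DD^*,f^+\}-D\,h\,D^*&=(\sigma^+g^+-Tg)/\eps&&=q(\tau g)^+-D(Tg),
\end{alignat*}
where the right hand sides act by multiplication. The last equalities use $T=\sigma-\eps\tau$ and $\sigma^+=T^++q\eps\tau^+$.

Apply the first line to $P$ and pair with $P$ in $\langle\cdot,\cdot\rangle$. By Proposition \ref{Padj} and \eqref{PQ} the left hand side becomes
\[
2C_N\langle P,f^+P\rangle-\langle Q,h^+Q\rangle_T=2C_N\Phi[f^+]-\Psi[h],
\]
while the right hand side becomes $-\Phi[q\sigma Dg+q\tau Sg]$. This is \eqref{r1}.

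Apply the second line to $Q$ and pair with $Q$ in $\langle\cdot,\cdot\rangle_T$. In the same way the left hand side becomes
\[
2C_N\langle Q,f^+Q\rangle_T-C_N^2\langle P,hP\rangle=2C_N\Psi[f]-C_N^2\Phi[h],
\]
while the right hand side becomes $\Psi[q\tau g-S^{-1}D(Tg)]$. This is \eqref{r2}.
\end{proof}

\section{The $q$-difference equation for the $q$-Laplace transform}\label{S3}

It remains to express Proposition \ref{Ppair} in the variable $\lambda$, in the notation of \cite{FLSY}. Let $\Lambda\phi(\lambda)=\phi(q\lambda)$, and let $D_{q,\lambda}$ be the $q$-derivative in $\lambda$. To a polynomial $R(x)$ associate the operator $\cR=R(D_{q,\lambda})$, and let $\cR_m^{(i)}$ be the operator so associated to the polynomial $(D_q^iR)(q^{m-i}x)$. The operators associated to $\tau$, $\sigma$, $T$ are denoted $\cA$, $\cB$, $\cT$ respectively.\footnote{The definitions of $\Lambda$ and $T$ are those made in the text of \cite[\S4]{FLSY}. Both are misprinted where they are recalled in the statement of Theorem 4.4 there.}

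We regard \eqref{phi} as a power series in $\lambda$, so that $(1+q^j\Lambda)^{-1}$ divides the coefficient of $\lambda^n$ by $1+q^{j+n}$. For finite $a,b$ all the series below converge near the origin. For an unbounded lattice the result holds both for formal series and, by Remark \ref{Rfun}, for functions.

\begin{theorem}[Forrester, Li, Shen and Yu {\cite[Th.~4.4]{FLSY}}]\label{main}
For every $q$-classical weight and every $N$, the transform \eqref{phi} satisfies
\begin{equation}\label{eq}
(\lambda^4\cM_4+\lambda^3\cM_3+\lambda^2\cM_2+\lambda\cM_1+\cM_0)\phi=0,
\end{equation}
where, with $C_N$ as in \eqref{SL},
\begin{align*}
\cM_4&=q^{-1}\cT_3^{(0)}\Lambda^{-1}(1+q^2\Lambda)^{-1}\cB,\\
\cM_3&=\big(q^{-1}[3]\cT_3^{(1)}\Lambda^{-1}-q^2\cA_2^{(0)}\big)(1+q^2\Lambda)^{-1}\cB+\cT_2^{(0)}(1+q\Lambda)^{-1}\cA,\\
\cM_2&=\big(q^{-1}[3]\cT_3^{(2)}\Lambda^{-1}-q^2[2]\cA_2^{(1)}+2qC_N\big)(1+q^2\Lambda)^{-1}\cB\\
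&\qquad+\big([2]\cT_2^{(1)}-q^2\cA_1^{(0)}\Lambda\big)(1+q\Lambda)^{-1}\cA+2C_N\cT_1^{(0)}(1+\Lambda)^{-1},\\
\cM_1&=\big(\cT_2^{(2)}-q^2\cA_1^{(1)}\Lambda+2qC_N\Lambda\big)(1+q\Lambda)^{-1}\cA+2C_N\big(\cT_1^{(1)}-q\cA\Lambda\big)(1+\Lambda)^{-1},\\
\cM_0&=C_N^2\big(4(1+\Lambda)^{-1}\Lambda-(1+\Lambda)\big).
\end{align*}
\end{theorem}

\begin{proof}
The kernel $e=e_q(\lambda x)$ satisfies
\begin{equation}\label{dict}
De=\lambda e,\qquad S^{\pm1}e=\Lambda^{\pm1}e,\qquad R(x)e=\cR e .
\end{equation}
Operators in $x$ commute with operators in $\lambda$. A product of the former therefore acts on $e$ as the product of the latter in the reverse order. Take $f=e$ in Proposition \ref{Ppair}, coefficient by coefficient in $\lambda$. With $\phi=\Phi[e]$ and $\psi=\Psi[e]$, this gives
\begin{gather}
(q\lambda^2\cB+q\lambda\Lambda\cA+2C_N\Lambda)\phi=(1+\Lambda)\psi,\label{s1}\\
\cX\psi=C_N^2(1+\Lambda)\phi,\qquad \cX:=\lambda\cT\lambda\Lambda^{-1}-q\lambda\cA+2C_N .\label{s2}
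\end{gather}
Since $(1+\Lambda)\lambda^j=\lambda^j(1+q^j\Lambda)$, the solution of \eqref{s1} is
\begin{equation}\label{psi}
\psi=q\lambda^2(1+q^2\Lambda)^{-1}\cB\phi+q\lambda\Lambda(1+q\Lambda)^{-1}\cA\phi+2C_N\Lambda(1+\Lambda)^{-1}\phi .
\end{equation}
Substituting \eqref{psi} in \eqref{s2} gives a closed equation for $\phi$.

To see that it is \eqref{eq} we move the powers of $\lambda$ to the left, as is also done in \cite{FLSY}. The $q$-Leibniz rule \cite[Ex.~1.12]{GR04} reads $D^m(Re)=\sum_i\qbin mi(D^iR)(q^{m-i}x)\,D^{m-i}e$. Using \eqref{dict} and comparing coefficients of $x^n$, it becomes the operator identity
\[
\cR\lambda^m=\sum_{i=0}^m\qbin mi\lambda^{m-i}\cR_m^{(i)} .
\]
As $\deg T\le2$, $\deg\tau\le1$ and $\Lambda^{-1}\lambda^j=q^{-j}\lambda^j\Lambda^{-1}$, it follows that
\begin{align*}
\cX\lambda^2&=q^{-2}\big(\lambda^4\cT_3^{(0)}+[3]\lambda^3\cT_3^{(1)}+[3]\lambda^2\cT_3^{(2)}\big)\Lambda^{-1}-q\big(\lambda^3\cA_2^{(0)}+[2]\lambda^2\cA_2^{(1)}\big)+2C_N\lambda^2,\\
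\cX\lambda&=q^{-1}\big(\lambda^3\cT_2^{(0)}+[2]\lambda^2\cT_2^{(1)}+\lambda\cT_2^{(2)}\big)\Lambda^{-1}-q\big(\lambda^2\cA_1^{(0)}+\lambda\cA_1^{(1)}\big)+2C_N\lambda,\\
\cX&=\big(\lambda^2\cT_1^{(0)}+\lambda\cT_1^{(1)}\big)\Lambda^{-1}-q\lambda\cA+2C_N .
\end{align*}
Applied to the three terms of \eqref{psi}, these three lines give the terms of \eqref{eq} containing $(1+q^2\Lambda)^{-1}$, $(1+q\Lambda)^{-1}$ and $(1+\Lambda)^{-1}$ respectively. The one remaining term, $-C_N^2(1+\Lambda)$ in $\cM_0$, comes from the right hand side of \eqref{s2}.
\end{proof}

\begin{remark}\label{Rfun}
On an unbounded lattice the series \eqref{phi} may diverge. One can instead define $\phi$ for non-real $\lambda$ through $e_q(z)=1/((1-q)z;q)_\infty$, which is bounded on every non-real line through the origin. The proof is unchanged. Indeed, Propositions \ref{Padj} and \ref{Ppair} hold, with the same proofs, for functions which are analytic at $0$ and bounded on $\mathbb R$ by a polynomial. So \eqref{s1} and \eqref{s2} hold pointwise. Along a non-real ray, each of $\phi,\cA\phi,\cB\phi,\psi$ has the form $F(\lambda)=F(0)+O(\lambda)$. On such functions $1+q^j\Lambda$ is invertible for $j\ge0$, with
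\[
(1+q^j\Lambda)^{-1}F(\lambda)=\frac{F(0)}{1+q^j}+\sum_{n\ge0}(-q^j)^n\big(F(q^n\lambda)-F(0)\big),
\]
and this justifies \eqref{psi}.
\end{remark}

\begin{remark}
In the proof of Proposition \ref{Ppair} one may pair with $P_M$ and $DP_M$ instead of $P$ and $Q$. Hence Theorem \ref{main} holds also for the transform of $P_MP_N\,d_q\mu$, provided $C_N$ is replaced by $(C_M+C_N)/2$ everywhere except in the last term $-C_N^2(1+\Lambda)$, which becomes $-C_MC_N(1+\Lambda)$.
\end{remark}

\section{Moments for the little $q$-Laguerre weight}\label{S4}

Here $(a,b)=(0,1)$ and $w(x)=x^\alpha(qx;q)_\infty$ with $\alpha>-1$. Let $\mu_n=\int_0^1x^n\,d_q\mu$. We have $(1-x)w(x)=q^\alpha w(x/q)$, with both sides zero at $x=1$. Shifting the Jackson sum therefore gives $\mu_n-\mu_{n+1}=q^{n+\alpha+1}\mu_n$, and so
\begin{equation}\label{ratio}
\mu_{n+j}/\mu_n=(q^{n+\alpha+1};q)_j .
\end{equation}
This is a polynomial of degree $j$ in $q^n$, which allows orthogonal projections to be computed by interpolation.

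\begin{proposition}[Forrester, Li, Shen and Yu {\cite[Prop.~2.12]{FLSY}}]
For positive integers $k$ and $N$,
\begin{equation}\label{32}
m_{k,N}=\frac{(q^N;q)_k(q^{N+\alpha};q)_k}{(q;q)_k}
\sum_{r=0}^{\min(k,N)-1}
\frac{(q^{1-k};q)_r(q^{1-N};q)_r(q^{1-N-\alpha};q)_r}{(q;q)_r(q^{1-N-k};q)_r(q^{1-N-k-\alpha};q)_r}\,q^{-kr}.
\end{equation}
The sum is the terminating series
${}_3\phi_2(q^{1-k},q^{1-N},q^{1-N-\alpha};\,q^{1-N-k},q^{1-N-k-\alpha};\,q,q^{-k})$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the polynomials of degree less than $N$. By \eqref{mom}, $m_{k,N}$ is the trace of $p\mapsto\Pi(x^kp)$ on this space. Let
\[
\ell_i(y)=\prod_{0\le j<N,\ j\ne i}\frac{y-q^j}{q^i-q^j},\qquad 0\le i<N,
\]
be the Lagrange polynomials for the nodes $1,q,\dots,q^{N-1}$. Then
\[
\Pi\Big(\frac{x^n}{\mu_n}\Big)=\sum_{i=0}^{N-1}\ell_i(q^n)\frac{x^i}{\mu_i},
\]
because by \eqref{ratio} and Lagrange interpolation both sides have the same inner product with $x^j$ for each $j<N$. Taking the trace in the monomial basis gives
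\begin{equation}\label{trace}
m_{k,N}=\sum_{i=0}^{N-1}\frac{\mu_{i+k}}{\mu_i}\,\ell_i(q^{i+k}).
\end{equation}
Put $i=N-1-r$. From \eqref{ratio}, and by separating the factors $j<i$ and $j>i$ in $\ell_i$,
\[
\frac{\mu_{i+k}}{\mu_i}=(q^{N+\alpha-r};q)_k,\qquad
\ell_i(q^{i+k})=\prod_{s=1}^{i}\frac{1-q^{k+s}}{1-q^s}\prod_{s=1}^{r}\frac{q^k-q^s}{1-q^s}
=\frac{(q^{N-r};q)_k}{(q;q)_k}\,\frac{q^{kr}(q^{1-k};q)_r}{(q;q)_r}.
\]
The terms with $r\ge k$ vanish. Finally, induction on $r$ gives
\[
(zq^{-r};q)_k=q^{-kr}(z;q)_k\frac{(q/z;q)_r}{(q^{1-k}/z;q)_r}.
\]
Using this with $z=q^N$ and $z=q^{N+\alpha}$ turns \eqref{trace} into \eqref{32}.
\end{proof}

\begin{remark}
The term of \eqref{trace} with $i=N-1-r$ agrees with the contribution of the hook $(k-r,1^r)$ in \cite{FLSY}. The products $\ell_i(q^{i+k})$ are the coefficients $\prod_{j\ne i}(tx_i-x_j)/(x_i-x_j)$ of Macdonald's operator \cite[Ch.~VI, \S3]{Ma95}, evaluated at $x_j=q^j$ and $t=q^k$.
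\end{remark}

\section{Illustration for the discrete $q$-Hermite weight}\label{S5}

Let $(a,b)=(-1,1)$ and let $w(x)$ be proportional to $(q^2x^2;q^2)_\infty$, with total mass one. Then
\[
\sigma=x^2-1,\qquad \tau=\frac{x}{1-q},\qquad T=-1,\qquad C_N=-\frac{q^{1-N}[N]}{1-q}.
\]
With $\Phi_k=\Phi[x^k]$ and $\Psi_k=\Psi[x^k]$, Proposition \ref{Ppair} reads
\begin{align*}
(1+q^k)\Psi_k&=\Big(2C_Nq^k+\frac{q[k]}{1-q}\Big)\Phi_k-q[k][k-1]\Phi_{k-2},\\
C_N^2(1+q^k)\Phi_k&=\Big(2C_N-\frac{q[k]}{1-q}\Big)\Psi_k-q^{2-k}[k][k-1]\Psi_{k-2}.
\end{align*}
Substituting the first line in the second gives a three term recurrence for the even moments of $P_N^2\,d_q\mu$, which is \eqref{eq} written for the coefficients.

As a check take $N=1$ and $k=2$, so that $P=x$ and $Q=1$. The even moments of $w$ are $(q;q^2)_n$, whence $\Phi_0=1-q$, $\Phi_2=(1-q)(1-q^3)$, $\Psi_0=-1$ and $\Psi_2=-q^2(1-q)$. Both sides of the first line equal $-q^2(1-q)(1+q^2)$, and both sides of the second equal $(1+q^2)(1+q+q^2)$.

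\begin{thebibliography}{99}

\bibitem{BGL14} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BFO24} S.-S. Byun, P.J. Forrester and J. Oh, \emph{$q$-deformed Gaussian unitary ensemble: spectral moments and genus-type expansions}, arXiv:2404.03400.

\bibitem{BJM26} S.-S. Byun, Y.-G. Jung and G. Mazzuca, \emph{$q$-deformation of the Marchenko--Pastur law}, arXiv:2601.09427.

\bibitem{BJS26} S.-S. Byun, Y.-G. Jung and N. Simm, \emph{Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble}, arXiv:2610.38646.

\bibitem{Co21} P. Cohen, \emph{Moments of discrete classical $q$-orthogonal polynomial ensembles}, arXiv:2112.02064.

\bibitem{FLSY} P.J. Forrester, S.-H. Li, B.-J. Shen and G.-F. Yu, \emph{$q$-Pearson pair and moments in $q$-deformed ensembles}, Ramanujan J. \textbf{60} (2023), 195--235; arXiv:2110.13420.

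\bibitem{GR04} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{HSS92} P.J. Hanlon, R.P. Stanley and J.R. Stembridge, \emph{Some combinatorial aspects of the spectra of normally distributed random matrices}, Contemp. Math. \textbf{138} (1992), 151--174.

\bibitem{Hi60} J.O. Hirschfelder, \emph{Classical and quantum mechanical hypervirial theorems}, J. Chem. Phys. \textbf{33} (1960), 1462--1466.

\bibitem{IH51} L. Infeld and T.E. Hull, \emph{The factorization method}, Rev. Mod. Phys. \textbf{23} (1951), 21--68.

\bibitem{Le04} M. Ledoux, \emph{Differential operators and spectral distributions of invariant ensembles from the classical orthogonal polynomials. The continuous case}, Electron. J. Probab. \textbf{9} (2004), 177--208.

\bibitem{Le05} M. Ledoux, \emph{Distributions of invariant ensembles from the classical orthogonal polynomials: the discrete case}, Electron. J. Probab. \textbf{10} (2005), 1116--1146.

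\bibitem{Ma95} I.G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{SF20} T. Szymanski and J.K. Freericks, \emph{Algebraic derivation of Kramers--Pasternack relations based on the Schr\"odinger factorization method}, arXiv:2007.11158.

\end{thebibliography}

\end{document}
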